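# Diffusion and escape in the Markovian limit of spatio-temporal colored noise at arbitrary Kubo number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an overdamped particle in a potential, driven by a Gaussian force with correlation length $\xi$ and correlation time $\tau$. In the Markovian limit both vanish while $\kappa\propto\tau/\xi^2$, the squared Kubo number, stays fixed. This limit has so far been treated formally, to first order in $\kappa$. We prove for every $\kappa>0$ that the motion converges to a diffusion with strictly positive mobility and diffusion constant, and that mean exit times converge. For large $\kappa$ the two coefficients are asymptotic to positive multiples of $\kappa^{-1/2}$ and $\kappa^{-1}$. The barrier in the Kramers rate is therefore multiplied by a factor that grows like $\sqrt\kappa$.

PACS numbers: 05.40.-a, 05.60.Cd, 82.20.Db

A random force that varies in space as well as in time is hard to treat, because the particle selects the values of the force that it feels. Deutsch [1] and Wilkinson and Mehlig [2] studied the resulting coalescence of paths. Monnai, Sugita and Nakamura [3] added a potential to the overdamped problem and identified a Markovian limit governed by one parameter $\kappa$. In their Fokker-Planck equation the drift is multiplied by $1-\kappa$ and the diffusion constant is unchanged, so the Kramers barrier is lowered. Bezuglyy [4] found by a formal expansion that the diffusion constant is multiplied by $1-(1+\sqrt2)\kappa$, so that a small $\kappa$ in fact raises the barrier. He left open both the coefficients at general Kubo number and the validity of a Fokker-Planck description there. At large Kubo number the particle is expected to follow the minima of the random potential, a picture from which Gustavsson and Mehlig [5] obtained the Lyapunov exponent.

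On the rigorous side, Komorowski [6] recently proved a central limit theorem for compressible Gaussian flows in any dimension. It assumes a field that is Markovian in time, no systematic force, and a relaxation rate larger than the root-mean-square divergence, which is a bound on the Kubo number. A mobility is known to exist for tracers in Markovian environments with a spectral gap [7]. The force of Ref. [3] is analytic in time and is covered by neither result.

Here we establish the Markovian limit of that model for all $\kappa$ and find its strong-noise laws. The proof uses the fact that paths on a line do not cross. Combining this with a finite-range approximation and a small extra force is a technique from random walks in dynamic environments [8,9]. Obtaining the response from a change of measure goes back to Lebowitz and Rost [10].

We first state the model and the result. We then construct the two transport coefficients, show that they are positive, and derive the Fokker-Planck equation. Finally we determine their dependence on $\kappa$ and obtain the escape rate.

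The model of Ref. [3] is

$$
\eta\dot x=-U'(x)+f(x,t),\qquad \langle f(x,t)f(x',t')\rangle=C_0\,e^{-(x-x')^2/\xi^2-(t-t')^2/\tau^2},\tag{1}
$$

where $f$ is a centered Gaussian field and $C_0=2\eta k_BT/\sqrt\pi\tau$. The Markovian limit is $\xi,\tau\to0$ at fixed $\eta$, $T$ and

$$
\kappa=\frac{2\tau k_BT}{\sqrt\pi\,\xi^2\eta}=\frac{C_0\tau^2}{\eta^2\xi^2}.\tag{2}
$$

We assume $U\in C^2$ and $xU'(x)\ge-C(1+x^2)$, which includes the Landau potential. The starting point is deterministic.

**Theorem.** *There are functions $\mu(\kappa),D(\kappa)\in(0,\infty)$, independent of $U$, $\eta$ and $T$, with the following properties.*

*(i) For every $\kappa>0$, the path $x(\cdot)$ converges in law in the Markovian limit to the diffusion with Fokker-Planck equation*

$$
\frac{\partial P}{\partial t}=\frac1\eta\frac{\partial}{\partial x}\Big(\mu(\kappa)U'(x)+D(\kappa)k_BT\frac{\partial}{\partial x}\Big)P.\tag{3}
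$$

*The mean exit time from any bounded open interval containing the starting point converges to that of (3).*

*(ii) There are constants $\mu_\infty,D_\infty,c>0$ such that, as $\kappa\to\infty$,*

$$
\mu=\frac{\mu_\infty}{\sqrt\kappa}\big(1+O(\kappa^{-c})\big),\qquad D=\frac{D_\infty}{\kappa}\big(1+O(\kappa^{-c})\big).\tag{4}
$$

*(iii) As $\kappa\to0$, for every $\delta>0$,*

$$
\mu=1-\kappa+O(\kappa^{2-\delta}),\qquad D=1-(1+\sqrt2)\kappa+O(\kappa^{2-\delta}).\tag{5}
$$

The coefficients in (5) are those of Refs. [3,4]. What is new in (iii) is the proof that they describe the true limit.

Take $x(0)=0$ and set $\sigma=\sqrt\kappa$, $\epsilon=\xi$ and $Y_t=x(\tau t)/\xi$. Then

$$
\dot Y=\sigma\big(u(Y,t)+\epsilon b(\epsilon Y)\big),\qquad b=-\frac{\sqrt\pi\,\sigma}{2k_BT}U',\tag{6}
$$

where $u$ has covariance $e^{-x^2-t^2}$. We write $u=g*W$, with $W$ a space-time white noise and $g=(2/\sqrt\pi)e^{-2x^2-2t^2}$. Note that $g\ge0$ and $\int g=\sqrt\pi$. Most of the work concerns a constant force $|a|\le1$:

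$$
\dot Y^a=\sigma\big(u(Y^a,t)+a\big),\qquad Y^a_0=0.\tag{7}
$$

By the comparison principle, a subsolution of a scalar equation stays below any solution that starts above it. In particular $Y^a$ increases with $a$. The reflection $W(x,t)\to-W(-x,t)$ shows that $Y^{-a}$ and $-Y^a$ have the same law.

We use two standard Gaussian facts [11], with $\|h\|$ the $L^2$ norm and $W(h)=\int h\,dW$.

- The shifted noise $W+h$ has density $e^{W(h)-\|h\|^2/2}$ relative to $W$ (Cameron-Martin). This density is at $L^2$ distance $(e^{\|h\|^2}-1)^{1/2}$ from 1.
- If $|Q[W+h]-Q[W]|\le L\|h\|$ for all $h$, then $\mathbb P(|Q-\langle Q\rangle|\ge r)\le2e^{-r^2/2L^2}$.

Estimates are made on a large time horizon $N$. In Lemmas 1–4, **all constants are independent of $\sigma$ and $a$**. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. An event holds *overwhelmingly* if its complement has negligible probability. We write $X\prec y$, or $X=O_\prec(y)$, if $\|X\|_q\le C_{q,\delta}N^\delta y$ for all $q<\infty$ and $\delta>0$. In that case $|X|\le N^\delta y$ overwhelmingly.

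Put

$$
\ell=\lceil(\ln N)^{2/3}\rceil,\qquad \Lambda=\ln^3N,\qquad \mathcal B=[-N^2,N^2]\times[0,N].
$$

Let $\tilde g=g\,\chi(t/\ell)$, where $0\le\chi\le1$ is smooth and even, equals 1 on $[-\frac14,\frac14]$, and vanishes outside $[-\frac12,\frac12]$. Set $\tilde u=\tilde g*W$, and let $\tilde Y^a$ solve (7) with $\tilde u$ in place of $u$. The usual bounds on Gaussian suprema show that, overwhelmingly on $\mathcal B$, both fields and any fixed derivative are bounded by $\ln N$, and $|u-\tilde u|\le\alpha_N$. Here $\alpha_N=e^{-c\ell^2}$ is negligible.

The first step is a bound on displacements that does not deteriorate as $\sigma$ grows.

**Lemma 1.** *Let $w$ be $u$ or $\tilde u$, and consider solutions of $\dot y=\sigma(w+\phi)$ with $|\phi|\le3$. Overwhelmingly, no such solution started in $|y|\le N^2/2$ moves farther than $\Lambda$ during any subinterval of $[0,N]$ of length $\ell$. For a solution started at the origin, every $L^q$ norm of $\max_{t\le N}|y|$ is $O(N^2)$.*

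*Proof.* Call an integer $j$ a right barrier in the slab $k\le t\le k+1$ if $w(j,t)<-3$ throughout the slab, and a left barrier if $w(j,t)>3$ throughout. During the slab no solution crosses a right barrier rightwards or a left barrier leftwards.

Let $\psi$ be the piecewise linear function equal to 1 below $-4$ and to 0 above $-3$. Set $Q=\sum_j\psi(\max_tw(j,t))$, summed over $r$ consecutive sites. A fixed negative shift of $W$ near a site shows that $\langle Q\rangle\ge cr$. Moreover

$$
\sum_j\max_t|g*h(j,t)|^2\le\sqrt\pi\sum_j\max_t\,(g*h^2)(j,t)\le C\|h\|^2,
$$

and the same holds for $\tilde g$. So $Q$ has Lipschitz constant $C\sqrt r$. Since $Q=0$ when there is no right barrier, concentration and symmetry give

$$
\mathbb P(r\text{ given consecutive sites lack a barrier of one of the two kinds})\le Ce^{-cr}.\tag{8}
$$

A union bound over $\mathcal B$ limits the displacement per slab to $\ln^2N$, which proves the first claim. Likewise $\mathbb P(\max|y|>(N+1)r)\le CN^2re^{-cr}$ for $r\ge1$, which proves the second. ∎

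Because of these polynomial moment bounds, the complement of an overwhelming event contributes negligibly to every average below.

**Lemma 2.** *For $t\le N$ and $0\le\alpha\le N^{-2}$, we have $\langle Y_t^{a+\alpha}-Y_t^{a-\alpha}\rangle\le CN^4\alpha$ up to a negligible term. Every $L^q$ norm of $Y^a_t-\tilde Y^a_t$ is negligible.*

*Proof.* Let $h$ be a constant multiple of the indicator of the unit neighborhood of $\mathcal B$, chosen so that $g*h\ge1$ on $\mathcal B$. Then $\|h\|^2\le CN^3$. Overwhelmingly,

$$
Y^a[W-\alpha h]\le Y^{a-\alpha}\le Y^{a+\alpha}\le Y^a[W+\alpha h].
$$

By Cameron-Martin, the means of the outer terms differ from $\langle Y_t^a\rangle$ by at most $C\alpha\|h\|\,\|Y^a_t\|_2\le CN^4\alpha$. Both $Y^a$ and $\tilde Y^a$ lie overwhelmingly between $Y^{a-\alpha_N}$ and $Y^{a+\alpha_N}$. This gives the second claim for $q=1$, and interpolation with Lemma 1 gives it for all $q$. ∎

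Let $\Phi^a_{s,t}$ be the flow of $\sigma(\tilde u+a)$ from time $s$ to time $t$, and let $\mathcal F_s$ be generated by $W$ before time $s$. We drop the superscript when it is clear. The map $\Phi_{s,t}$ is increasing and independent of $\mathcal F_{s-\ell/2}$, while $\tilde Y_s$ is $\mathcal F_{s+\ell/2}$-measurable. By homogeneity $\Phi_{s,t}(y)-y$ has the law of $\tilde Y_{t-s}$, so

$$
\big\langle\Phi_{s,t}(y+r)-\Phi_{s,t}(y)\big\rangle=r.\tag{9}
$$

On average, therefore, an error in the position is never amplified.

**Lemma 3.** *There are numbers $v(a)$ and $S$, bounded uniformly, such that for $1\le t\le N$*

$$
\langle Y^a_t\rangle=v(a)t+O_\prec(1),\qquad Y^a_t-v(a)t\prec\sqrt t,\qquad\langle(Y^0_t)^2\rangle=St+O_\prec(\sqrt t).\tag{10}
$$

*The same holds for $\tilde Y$.*

*Proof.* For $s\le t\le N$ let $Z=\tilde Y_{\max(s-\ell,0)}$, which is independent of $\Phi_{s,t}$. Overwhelmingly $|\tilde Y_s-Z|\le\Lambda$, so that $\tilde Y_t$ and $\Phi_{s,t}(Z)$ both lie between $\Phi_{s,t}(Z\pm\Lambda)$. By (9),

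$$
\big\langle\,|\tilde Y_t-\Phi_{s,t}(Z)|\ \big|\ \mathcal F_{s-\ell/2}\big\rangle\prec1.\tag{11}
$$

With $m(t)=\langle\tilde Y_t\rangle$ this gives

$$
\langle\tilde Y_t\,|\,\mathcal F_{s-\ell/2}\rangle=\tilde Y_s+m(t-s)+O_\prec(1).
$$

Averaging yields $m(t)=m(s)+m(t-s)+O_\prec(1)$. Also, as $s$ runs through the integers up to $t$, the left side is a martingale with increments $\prec1$. It starts at $m(t)$ and ends at $\tilde Y_t+O_\prec(1)$. Burkholder's inequality gives $\tilde Y_t-m(t)\prec\sqrt N$.

For $a=0$ all means vanish, and $\Phi_{s,t}(Z)$ is the sum of $Z$ and an independent copy of $\tilde Y_{t-s}$. In the product $(\tilde Y_t-\Phi_{s,t}(Z))(\tilde Y_t+\Phi_{s,t}(Z))$, the first factor has $L^1$ norm $\prec1$ by (11), and the second is $\prec\sqrt N$. Hence

$$
\langle\tilde Y_t^2\rangle=\langle\tilde Y_s^2\rangle+\langle\tilde Y_{t-s}^2\rangle+O_\prec(\sqrt N).
$$

Now remove the tildes by Lemma 2 and take $N$ comparable to the largest time. The functions $F(t)=\langle Y^a_t\rangle$ and $F(t)=\langle(Y_t^0)^2\rangle$ satisfy

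$$
|F(s+t)-F(s)-F(t)|\le C_\delta(1+s+t)^\gamma,
$$

with $\gamma=\delta$ and $\gamma=\frac12+\delta$ respectively. By summing a geometric series, $\lim_k2^{-k}F(2^kt)$ exists and is within $C_\delta'(1+t)^\gamma$ of $F(t)$. This limit is additive and locally bounded, hence linear in $t$. That proves (10) for $Y$, and Lemma 2 transfers it to $\tilde Y$. ∎

Next we show that the velocity responds linearly to a weak force. Let $R=N^{0.51}$, and let $h$ be $\pi^{-1/2}$ times the indicator of $[-2R,2R]\times[-N,2N]$.

**Lemma 4.** *There is a number $M\in[0,C]$ such that*

$$
|v(a)-Ma|\le C|a|^{17/16},\qquad\langle Y^0_N\,W(h)\rangle=N\big(M+O(N^{-1/20})\big).\tag{12}
$$

*Proof.* Take $a\in[\frac12,1]N^{-15/16}$. Since $\|h\|^2\le CN^{1.51}$, we have $a\|h\|\le1$. By Lemmas 1 and 3, $Y^0$ stays overwhelmingly in $[-R,R]$ up to time $N$. By Cameron-Martin, so does $Y^0[W+ah]$. In that region $1-\delta_N\le g*h\le1$ with $\delta_N$ negligible, so

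$$
Y^{(1-\delta_N)a}\le Y^0[W+ah]\le Y^a .
$$

By Lemma 2, up to a negligible term,

$$
\langle Y^a_N\rangle=\big\langle Y^0_N\,e^{aW(h)-a^2\|h\|^2/2}\big\rangle=\big\langle Y^0_N\,e^{-a^2\|h\|^2/2}\sinh aW(h)\big\rangle .
$$

The second equality holds because reflection reverses the signs of both $Y^0_N$ and $W(h)$. The factor multiplying $Y_N^0$ differs from $aW(h)$ by $O(a^3\|h\|^3)$ in $L^2$. The resulting error is $\prec a^3N^{2.765}\le1$. Together with (10),

$$
v(a)/a=N^{-1}\langle Y^0_NW(h)\rangle+O_\prec(N^{-1/16}).
$$

The first term on the right does not depend on $a$. Thus $v(a')/a'$ oscillates by at most $Ca^{1/16}$ on each interval $a'\in[a/2,a]$. Summing over dyadic intervals gives a limit $M$ and the first bound in (12), since $v$ is odd. The second bound then follows from the last display. Finally $0\le M\le C$, because $v$ is increasing and bounded. ∎

So far $M$ or $S$ could vanish, as they would if the particle were trapped. We now exclude this.

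**Lemma 5.** *For each $\sigma_0>0$ there is $c>0$ such that $M\ge c$ and $S\ge c$ for all $\sigma\ge\sigma_0$.*

*Proof.* Take $a=0$ and $\rho=(\ln\ln N)^2$. Choose at least $cN/\ell$ disjoint time intervals $[s,s+\ell+2]$ in $[N/4,3N/4]$, with $s$ an integer. For each of them put

$$
s'=s+\ell+1,\qquad Z=\tilde Y_{s-\ell},\qquad z=Z+3\ell\rho .
$$

Consider the space-time segment from $(Z-3\ell\rho,\,s+1)$ to $(z+1,\,s')$. Its speed is at most $7\rho$. Let $K$ be its unit neighborhood, whose area is deterministic and satisfies $1\le|K|\le C\ell\rho$. Put $e=|K|^{-1/2}1_K$ and $\zeta=W(e)$. Given $\mathcal F_s$, the variable $\zeta$ is standard normal, so the variables $\zeta$ of different intervals are orthonormal. We claim that

$$
\langle\tilde Y_N\,\zeta\rangle\ge N^{-o(1)},\tag{13}
$$

uniformly over the intervals and over $\sigma\ge\sigma_0$.

Set $A=C_1\rho|K|^{1/2}$. Choose $C_1=C_1(\sigma_0)$ so large that adding $Ae$ to $W$ raises $\tilde u$ on the segment by at least $(1+7/\sigma_0)\rho$. Note that $A^2\le C\ell\rho^3=o(\ln N)$. Let $Y'=\tilde Y[W+Ae]$. Since $\tilde g\ge0$, we have $Y'\ge\tilde Y$.

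Consider the window $|y-\tilde Y_{s-2\ell}|\le3\Lambda$, $s-\ell\le t\le s'$. Let $G$ be the event that the following all hold:

- $|\zeta|\le A$;
- $|\tilde u|\le\rho$ in the window;
- in each unit slab of the window, every interval of length $\rho$ contains barriers of both kinds.

The center of the window is independent of the field during these times. By (8) and a union bound, $\mathbb P(G^c)\le C\Lambda\ell e^{-c\rho}\le1/(10\Lambda)$. Also $G\in\mathcal F_{s'+\ell/2}$.

Overwhelmingly $|Z-\tilde Y_{s-2\ell}|\le\Lambda$. When this and $G$ hold, $\tilde Y$ stays within $3\ell\rho$ of $Z$ on $[s-\ell,s']$. The segment is then a subsolution of the shifted equation, and it starts below $Y'$. Hence $\tilde Y_{s'}\le z$ and $Y'_{s'}\ge z+1$, so that

$$
Y'_N-\tilde Y_N\ge\Xi:=\Phi_{s',N}(z+1)-\Phi_{s',N}(z).
$$

By (9), $\langle\Xi\rangle=1$. On the other hand, overwhelmingly

$$
\Xi\le\Phi_{s'+\ell,N}(z+1+\Lambda)-\Phi_{s'+\ell,N}(z-\Lambda),
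$$

and the right side has mean $2\Lambda+1$ given $\mathcal F_{s'+\ell/2}$. So $\langle\Xi1_{G^c}\rangle\le\frac13$ for large $N$, and

$$
\big\langle(Y'_N-\tilde Y_N)1_{|\zeta|\le A}\big\rangle\ge\tfrac12 .
$$

Now fix $\mathcal F_s$ and the part of $W$ orthogonal to $e$. Then $\tilde Y_N=H(\zeta)$ and $Y'_N=H(\zeta+A)$ for an increasing function $H$. With $\varphi$ the standard normal density,

$$
\int H(y)\,y\,\varphi(y)\,dy=\int\varphi\,dH\ge\varphi(2A)\big[H(2A)-H(-A)\big].\tag{14}
$$

Therefore $\langle\tilde Y_N\zeta\rangle\ge\varphi(2A)/2$, which proves (13).

Bessel's inequality now gives $\langle\tilde Y_N^2\rangle\ge N^{1-o(1)}$. For the response, write $h$ as the sum of the functions $\pi^{-1/2}1_K1_{|Z|\le R}$ and a nonnegative remainder. Inside each chosen interval the remainder is determined by $\mathcal F_s$, and elsewhere it is deterministic. By the identity in (14), each of these pieces of the remainder contributes nonnegatively to $\langle\tilde Y_NW(h)\rangle$. Since $|Z|\le R$ overwhelmingly, (13) gives $\langle\tilde Y_NW(h)\rangle\ge N^{1-o(1)}$.

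Comparing with (10) and (12), we find that both $S$ and $M$ are at least $N^{-o(1)}-CN^{-1/20}$. This is positive for one sufficiently large $N$ that depends only on $\sigma_0$. ∎

We can now derive the Fokker-Planck equation. We show that $\epsilon Y_{t/\epsilon^2}$, with $Y$ the solution of (6), converges in law to

$$
dX=Mb(X)\,dt+\sqrt S\,dB_t,\tag{15}
$$

where $B$ is a Brownian motion. This diffusion does not explode, so by localization we may assume that $b$ is bounded and Lipschitz.

Take $N=\epsilon^{-3}$, a block length $n=\epsilon^{-3/2}$, and $a^\pm(y)=\epsilon b(\epsilon y)\pm\epsilon^{9/8}$. Define

$$
Q^\pm_0=0,\qquad Q^\pm_{k+1}=\Phi^{a^\pm(Q_k^\pm)}_{kn,\,(k+1)n-\ell}(Q^\pm_k)\pm\Lambda .
$$

Different blocks use disjoint parts of $W$, so $Q^+$ and $Q^-$ are Markov chains.

By (10) and (12), a step from $y$ has mean $\epsilon n[Mb(\epsilon y)+o(1)]$ and fourth moment $\prec n^2$. Its second moment is $n[S+o(1)]$. To see this, note that $\tilde Y^a-\tilde Y^0$ has a fixed sign, so its $L^1$ norm at time $n-\ell$ is $\prec\epsilon n=n^{1/3}$. The second moments of $\tilde Y^a$ and $\tilde Y^0$ thus differ by $O_\prec(n^{5/6})$.

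For the chains $\epsilon Q^\pm$ with time step $\epsilon^2n$, the first, second and fourth moments of a step, divided by the time step, therefore converge uniformly to $Mb$, $S$ and 0. By the convergence theorem for Markov chains [12, Theorem 11.2.3], both chains converge in law to (15).

Overwhelmingly, the trajectory used in each block stays within $\epsilon^{-4/5}$ of its starting point. Along it, $\epsilon b(\epsilon y)$ varies by $O(\epsilon^{6/5})$ and $|u-\tilde u|\le\alpha_N$. Both errors are smaller than $\epsilon^{9/8}$, so these trajectories are supersolutions and subsolutions of (6). In the last $\ell$ time units of a block, $Y$ moves by at most $\Lambda$. By induction,

$$
Q^-_k\le Y_{kn}\le Q^+_k ,
$$

and the same bounds hold throughout the block up to an error $2\epsilon^{-4/5}$. Two ordered processes with the same limit law have a difference that tends to zero in probability. Hence the rescaled $Y$ converges to (15). In the original units, (15) is (3) with

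$$
\mu=\frac M\sigma,\qquad D=\frac{S}{\sqrt\pi\,\sigma^2}.\tag{16}
$$

Since $S>0$, the exit time from an interval $J=(x_L,x_R)$ converges in law. For convergence of its mean it suffices to prove a uniform exponential tail.

Let $t_k=2k\epsilon^{-2}$ and $a=-(1+\sup|b|)\epsilon$. Call attempt $k$ successful if $\Phi^a_{t_k,t_k+\epsilon^{-2}}(x_L/\epsilon)>x_R/\epsilon$. The attempts are independent. By (15) with constant $b$ and Lemma 2, each succeeds with probability at least some $p>0$ for small $\epsilon$. Let $E_k$ be the maximum of $|u-\tilde u|/\epsilon$ over $(J/\epsilon)\times[t_k,t_k+\epsilon^{-2}]$. By comparison, a successful attempt with $E_k\le1$ forces the particle to have left $J/\epsilon$.

We have $\langle E_k\rangle=o(1)$. As in Lemma 1, the sum $\sum_{k<j}E_k$ has Lipschitz constant at most $C\epsilon^{-1}\|g-\tilde g\|_1^{1/2}\sqrt j=o(1)\sqrt j$. So, except with probability $Ce^{-cj}$, this sum is below $pj/2$ and more than $pj/2$ of the first $j$ attempts succeed. One successful attempt then has $E_k\le1$. This gives the exponential tail and completes the proof of (i).

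We turn to strong noise. The idea is that $\sigma$ affects only the duration of the fast passages between zeros of the force, and these occupy little time.

Let $\sigma'\ge\sigma\ge N^{20}$, $\alpha=N^{-5}$ and $w=u+a$. Let $y(t)$ solve (7) with strength $\sigma$, and set $\Psi(x,t)=\int_0^xw(x',t)\,dx'$. Overwhelmingly,

$$
\sigma\int_0^Nw(y,t)^2dt=\Psi(y(N),N)-\int_0^N\partial_t\Psi(y,t)\,dt\le N^3 .
$$

So the set $\mathcal T$ of times at which $|w(y,t)|>\alpha$ has measure at most $N^{-7}$.

Introduce a clock $\theta(t)$ that starts at 0 and runs at rate $\sigma/\sigma'$ on $\mathcal T$ and at rate 1 elsewhere. Define $\gamma(\theta(t))=y(t)$. On $\mathcal T$ we have $d\gamma/d\theta=\sigma'w(y,t)$. Off $\mathcal T$ the two sides differ by at most $\sigma'\alpha$. Since $|\theta-t|\le N^{-7}$ and $|\partial_tw|\le\ln N$,

$$
\big|d\gamma/d\theta-\sigma'w(\gamma,\theta)\big|\le2\sigma'\alpha .
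$$

Thus $\gamma$ lies between the solutions of (7) with strength $\sigma'$ and forces $a\pm2\alpha$. By Lemma 2, these are at $L^1$ distance $O(1/N)$.

The change of clock alters $\int_0^{N-1}y^j\,dt$, for $j=1,2$, by $O(1)$. Consequently the integrals $\int_0^{N-1}\langle(Y^a_t)^j\rangle dt$ for the two strengths differ by $O_\prec(N)$. Inserting (10),

$$
v_\sigma(a)-v_{\sigma'}(a)\prec N^{-1},\qquad S_\sigma-S_{\sigma'}\prec N^{-1/2}.
$$

With $a=N^{-1/2}$, (12) gives $|M_\sigma-M_{\sigma'}|\le CN^{-1/32}$. Taking $N=\sigma^{1/20}$, we conclude that $M$ and $S$ converge at a power rate as $\sigma\to\infty$. Their limits $M_\infty$ and $S_\infty$ are positive by Lemma 5. By (16) this proves (ii), with $\mu_\infty=M_\infty$ and $D_\infty=S_\infty/\sqrt\pi$.

For weak noise take $N=\sigma^{-100}$, so that $\prec$ hides only a factor $\sigma^{-\delta}$. Put $V_t=\sigma(\tilde u(\cdot,t)+a)$ and $\mathcal L_t=V_t\partial_x$. If a random function $F(x)$ depends only on $\tilde u$ at times $\ge t$, then

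$$
F(\tilde Y_t)=F(\tilde Y_{t-\ell})+\int_0^\ell(\mathcal L_{t-r}F)(\tilde Y_{t-r})\,dr,
$$

and $\tilde Y_{t-\ell}$ is independent of $F$. The integrand has the same form, so this identity can be iterated.

We apply it to $F=V_t$, and to $F=xV_t$ with $a=0$. In the first case the averages of the iterates do not depend on $x$. In the second they are affine in $x$, and $\langle\tilde Y^0\rangle=0$. In both cases they may be evaluated at $x=0$. For $100\ell\le t\le N$, with $t_j=t-r_1-\dots-r_j$, we obtain

$$
\langle F(\tilde Y_t)\rangle=\sum_{j=0}^{99}\int_{[0,\ell]^j}\big\langle(\mathcal L_{t_j}\cdots\mathcal L_{t_1}F)(0)\big\rangle\,dr+\mathcal R .\tag{17}
$$

Here $\mathcal R\prec\sigma^{101}$ in the first case and $\mathcal R\prec\sigma^{101}\sqrt N$ in the second. The sum does not depend on $t$. Integrating over $t$ and using (10), we see that it equals $v(a)+O_\prec(\sigma^{100})$ in the first case and $S/2+O_\prec(\sigma^{50})$ in the second. Replacing $\tilde u$ by $u$, and extending the convergent integrals below to infinity, causes negligible errors.

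For $F=V_t$, the terms with odd $j$ contain an odd number of $x$-derivatives and vanish. Those with even $j$ contain an odd number of factors $V$ and are $O_\prec(\sigma^{j+1}a)$. The term $j=0$ is $\sigma a$, and the term $j=2$ is

$$
-2\sigma^3a\int_0^\infty\!\!\int_0^\infty e^{-(r_1+r_2)^2}dr_1dr_2=-\sigma^3a .
$$

Choosing $a=\sigma^{80}$ in (12) gives $M=\sigma-\sigma^3+O_\prec(\sigma^5)$.

For $F=xV_t$, only odd $j$ contribute, and $j=1$ gives $\sigma^2\sqrt\pi/2$. For $j=3$, write $u_i=u(\cdot,t_i)$ and $c_{ik}=e^{-(t_i-t_k)^2}$, with $t_0=t$. Integration by parts, using homogeneity, and Wick's rule show that the integrand is $\sigma^4$ times

$$
-\langle u_3'u_2u_1'u_0\rangle-3\langle u_3'u_2u_1u_0'\rangle-\langle u_3u_2'u_1u_0'\rangle=-4c_{02}c_{13}-6c_{03}c_{12}.
$$

The integrals over $[0,\infty)^3$ are

$$
\int c_{02}c_{13}=\frac{\sqrt\pi}2\Big(1-\frac1{\sqrt2}\Big),\qquad\int c_{03}c_{12}=\frac{\sqrt\pi}2\Big(\frac1{\sqrt2}-\frac12\Big).
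$$

Hence $S=\sqrt\pi\sigma^2[1-(1+\sqrt2)\sigma^2]+O_\prec(\sigma^6)$. With (16) this proves (iii) and completes the proof of the theorem.

When it is normalizable, the steady state of (3) is $P^{\rm st}\propto e^{-\beta(\kappa)U/k_BT}$, with $\beta=\mu/D$. By (4) and (5),

$$
\beta=1+\sqrt2\,\kappa+O(\kappa^{2-\delta})\quad(\kappa\to0),\qquad\beta\sim\frac{\mu_\infty}{D_\infty}\sqrt\kappa\quad(\kappa\to\infty).\tag{18}
$$

Lemmas 3–5 cover the intermediate range. So $\beta/\sqrt{1+\kappa}$ lies between two positive constants for all $\kappa>0$.

Consider now the escape problem. Suppose that the only critical points of $U$ in $[x_L,x_R]$ are a nondegenerate minimum $x_{min}$ and a nondegenerate maximum $x_{max}$, with $x_L<x_{min}<x_{max}<x_R$ and $U(x_L)>U(x_{max})$. Let $\Delta U=U(x_{max})-U(x_{min})$, and let $\Gamma$ be the Markovian limit of the inverse mean exit time from $(x_L,x_R)$, starting at $x_{min}$.

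By (i), $\Gamma$ is the rate for an ordinary overdamped particle with friction $\eta/\mu$ and temperature $T/\beta$. The classical Kramers formula [13] then gives, as $T\to0$ at any fixed $\kappa>0$,

$$
\Gamma\sim\frac{\mu(\kappa)}{2\pi\eta}\sqrt{U''(x_{min})\,|U''(x_{max})|}\ \exp\Big(-\beta(\kappa)\frac{\Delta U}{k_BT}\Big).\tag{19}
$$

Ref. [3] has $1-\kappa$ in place of both $\mu$ and $\beta$, so its barrier disappears at $\kappa=1$. In fact the barrier is positive for every $\kappa$ and grows without bound. The simulation in Ref. [3] does not conflict with this, since it used a non-Gaussian product field and a time step longer than $\tau$.

In summary, the Markovian limit of (1) exists at every Kubo number and is a nondegenerate diffusion with a renormalized mobility and temperature. At large Kubo number the friction drops out of the dynamics. A weak force $F$ produces the drift $M_\infty(\xi/\tau)F/\sqrt{C_0}$, and the diffusion constant is $S_\infty\xi^2/2\tau$. The effective thermal energy $k_BT/\beta$ becomes $(S_\infty/2M_\infty)\,\xi\sqrt{C_0}$, a fixed multiple of the work done by the typical random force over one correlation length. Escape is suppressed at both small and large $\kappa$. We have not evaluated $M_\infty$ and $S_\infty$, and we have not proved that $\beta>1$ at every intermediate $\kappa$.
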